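\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\pr}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
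\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\db}{\bar\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\ofs}{\omega_{\mathrm{FS}}}
\newcommand{\thr}{\tfrac{\sqrt3}{2}}
\newcommand{\ipi}{\tfrac{i}{2\pi}}

\title{$Z$-critical connections beyond sufficient smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the large volume limit, asymptotic $Z$-stability is known to govern the
existence of $Z$-critical connections on bundles whose graded object is locally
free. We study bundles on K\"ahler surfaces whose graded object is singular. In
rank two we find a new obstruction, involving the constant $\sqrt3/2$, and show
that it is the only one when the singularities are reduced. No bound on the
metrics is assumed. Our existence theorem holds in every rank, for graded objects
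with two components and reduced singularities.

As a consequence, the correspondence with asymptotic $Z$-stability fails without
sufficient smoothness: there are asymptotically unstable simple bundles admitting
deformed Hermitian Yang--Mills connections at every large volume.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The Hitchin--Kobayashi correspondence \cite{D85,UY} applies to every holomorphic
vector bundle, however singular its subsheaves may be. Dervan, McCarthy and
Sektnan \cite{DMS} found an analogue for polynomial central charges $Z_k$. The
role of the Hermite--Einstein equation is played by the \emph{$Z_k$-critical
equation}, which includes the deformed Hermitian Yang--Mills (dHYM) equation. Their
main result \cite[Theorem 1.1]{DMS} is that a simple, \emph{sufficiently smooth}
bundle $E$ has a uniformly bounded family of $Z_k$-critical connections for
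$k\gg0$ exactly when it is asymptotically $Z$-stable with respect to subbundles.
Sufficient smoothness means that $E$ is slope semistable and that the graded object
$\Gr(E)$ of a Jordan--H\"older filtration is locally free.

One would like to delete both the smoothness and the boundedness hypotheses, and
test stability on subsheaves. We show that the resulting statement is false, and we
find the statement that replaces it in the first open case.

Let $X$ be a compact K\"ahler surface. Let $S\subset E$ be a saturated subsheaf with
$0<\rk S<\rk E$ and $\mu(S)=\mu(E)$. Put $Q=E/S$, and let $\ell(S)$ be the length of
$Q^{**}/Q$. In Section \ref{sec:stab} we define a sign $\sigma=\pm1$, depending on
$Z$ and $E$, and an intersection number $\Lambda(S)$, such that the phases satisfy
\begin{equation}\label{eq:stab}
\varphi_k(S)<\varphi_k(E)\ \text{ for }k\gg0
\quad\Longleftrightarrow\quad \Lambda(S)>\sigma\,\ell(S).
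\end{equation}
For instance, for the dHYM equation in rank two and positive degree, $\sigma=1$ and
$\Lambda(S)=\ch_2(Q^{**})-\ch_2(S)$. We exclude throughout the degenerate case
$\sigma=0$, in which the equation is the weak Hermite--Einstein equation. We say
that $\Gr(E)$ has \emph{reduced singularities} if $\Gr(E)^{**}/\Gr(E)$ is the
structure sheaf of a finite, possibly empty, set of distinct points.

\begin{theorem}\label{thm:main}
Let $E$ be a simple bundle of rank two on a compact K\"ahler surface. Consider the
following statements.
\begin{enumerate}
\item $E$ admits a $Z_k$-critical metric for all $k\gg0$.
\item $E$ admits a $Z_k$-critical metric for arbitrarily large $k$.
\item $E$ is slope semistable, and every saturated rank one subsheaf $S$ with
$\mu(S)=\mu(E)$ satisfies
\[
\Lambda(S)>\frac{\sqrt3}{2}\,\ell(S).
\]
\end{enumerate}
Then \textup{(ii)} implies \textup{(iii)}. If \textup{(iii)} holds and $\Gr(E)$ has
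reduced singularities, then \textup{(i)} holds. For $k\gg0$, a $Z_k$-critical metric
on $E$ is always a subsolution, and is unique up to a constant factor.
\end{theorem}

For sufficiently smooth bundles $\ell(S)=0$, and (iii) is the condition of
\cite{DMS}. Otherwise (iii) differs from \eqref{eq:stab} for both signs of $\sigma$.
The existence statement does not need the rank to be two.

\begin{theorem}\label{thm:exist}
Let $E$ be a slope semistable bundle of any rank on a compact K\"ahler surface, with
Jordan--H\"older filtration $0\subset S\subset E$ of length two. Suppose that
$\Gr(E)$ is not locally free and has reduced singularities. If
$\Lambda(S)>\thr\ell(S)$, then $E$ admits $Z_k$-critical metrics for all $k\gg0$.
In particular this holds if $E$ is asymptotically $Z$-stable.
\end{theorem}

Here and below, asymptotic $Z$-stability without qualification refers to all proper
non-zero subsheaves, as in \cite[\S2.1]{DMS}. The gap between $\sqrt3/2$ and $\pm1$
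has the following consequence.

\begin{corollary}\label{cor:counter}
Consider the dHYM equation without $B$-field on $\pr^1\times\pr^1$, polarised by
$\cO(1,1)$.
\begin{enumerate}
\item There is a simple bundle of rank two which admits solutions for all $k\gg0$,
but which has a saturated subsheaf $S$ with $\varphi_k(S)>\varphi_k(E)$ for all
$k\gg0$. Such bundles also exist on manifolds of every dimension greater than two.
\item There is a simple bundle of rank two which is asymptotically $Z$-stable with
respect to saturated subsheaves, hence with respect to subbundles, but which admits
no solution for any $k\gg0$.
\end{enumerate}
\end{corollary}

Thus the hypotheses of \cite[Theorem 1.1]{DMS} cannot be dropped, whether one tests
stability on all subsheaves, on saturated subsheaves or on subbundles. The first
example is also Gieseker unstable, and carries almost Hermite--Einstein metrics in
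the sense of Leung \cite{Le} for all $k\gg0$.

The constant $\sqrt3/2$ comes from bubbling. Our solutions concentrate at the
singular points of $\Gr(E)$, at exactly the scale where the term quadratic in the
curvature is as large as the linear term. The bubbles are therefore solutions of the
full non-linear equation on $\C^2$. We construct a one-parameter family of these.
Unlike ordinary instantons, they cannot be arbitrarily small: their size ranges over
$(\sqrt3/2,\infty)$, and at the lower end they degenerate to the tangent bundle of
$\pr^2$. We glue them in, and the sizes must add up to $\Lambda(S)$. For the
obstruction, we prove that in rank two a solution minimises a Donaldson functional,
and we test this on a ray built from the degenerate bubble.

We next describe the closest earlier work. Delloque \cite{De} extended the theorem
of \cite{DMS} to a local correspondence near a smooth solution on a vector bundle,
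and a local uniqueness theorem is proved in \cite{DNST}. There are also results
under symmetry assumptions, such as \cite{COS,CZ}. To our knowledge, solutions on
bundles with singular graded object have not previously been constructed at large
volume. The reduction of the equation on surfaces to the vector bundle
Monge--Amp\`ere equation of Pingali \cite{Pi} is due to Keller and Scarpa \cite{KS}.

One disagreement with the literature should be pointed out. Building on
\cite[Proposition 3.1]{Pi}, it is stated in \cite[Theorem 1.1]{KS} that in rank two
a $Z$-critical subsolution forces stability with respect to subbundles and, when
$\sigma=1$, with respect to saturated subsheaves. Our results agree with the first
assertion. They contradict the second, and with it the correspondence conjectured in
\cite[\S1]{KS}. Example \ref{ex:P2} shows the same failure by a direct computation.

Several of our methods are borrowed. The convexity argument adapts the geodesic
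convexity for the K\"ahler--Yang--Mills equations found in \cite{AGG}, and uses the
approximate geodesics of Chen \cite{Ch}. Pingali and Yao \cite{PY} use approximate
geodesics to prove uniqueness for those equations. Our ray is a version of the
deformation to the normal cone \cite{RT}. The gluing follows the pattern of Taubes
\cite{Ta}, with the weighted estimates proved as in \cite[Chapter 8]{Sz}. Abelian
non-linear instantons appear in \cite{MMMS,SW}.

\subsection{Outlook}
We do not prove existence for non-reduced singularities or for longer filtrations,
and we prove the obstruction only in rank two. In particular, it remains open whether
asymptotic $Z$-stability with respect to all subsheaves always implies existence.
Since the obstruction holds for arbitrary singularities, we expect the following.

\begin{conjecture}
The three statements in Theorem \ref{thm:main} are equivalent for every simple
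bundle of rank two.
\end{conjecture}

A proof along our lines would need non-linear instantons of higher charge, which
have no ordinary differential equation to describe them.

\section{Preliminaries}

Throughout, $(X,\omega)$ is a compact connected K\"ahler surface. We write
$dd^c=\ipi\partial\db$, and $\Theta_h=\ipi F_h$ for the normalised curvature of a
Hermitian metric $h$. On sections of a bundle, $\partial$ is the $(1,0)$-part of the
Chern connection. A scalar form is identified with its product with the identity.

\subsection{Stability conditions and $Z$-critical connections}\label{sec:stab}

Fix $\rho_0,\rho_1,\rho_2\in\C^*$ with $\Im\rho_2>0$ and $\Im(\rho_1/\rho_2)>0$. Fix
also a closed real form $\tilde U=1+\tilde U_1+\tilde U_2$, with $\tilde U_j$ of
type $(j,j)$ and class $U_j$. Following \cite{DMS}, put
\[
Z_k(F)=\int_X(\rho_0+\rho_1k\omega+\rho_2k^2\omega^2)\ch(F)\,\tilde U,
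\qquad \varphi_k(F)=\arg Z_k(F).
\]
A bundle $E$ is \emph{asymptotically $Z$-stable} with respect to $F\subset E$ if
$\varphi_k(F)<\varphi_k(E)$ for $k\gg0$. Set
$\tilde\rho_d=\Im(e^{-i\varphi_k(E)}\rho_d)$. A metric $h$ on $E$ is
\emph{$Z_k$-critical} if
\[
\tilde\rho_2k^2\omega^2+\tilde\rho_1k\,\omega\wedge(\tilde U_1+\Theta_h)
+\tilde\rho_0\bigl(\tfrac12\Theta_h^2+\tilde U_1\wedge\Theta_h+\tilde U_2\bigr)=0.
\]
The function $|Z_k(E)|\tilde\rho_0$ is a real polynomial in $k$. We let $\sigma$ be
its sign for $k\gg0$, and assume $\sigma\ne0$. Define
\[
D(F)=2\int_X\Bigl(\ch_2(F)+U_1c_1(F)-\frac{\rk F}{\rk E}\bigl(\ch_2(E)+U_1c_1(E)\bigr)\Bigr),
\]
and, for $S\subset E$ as in the introduction,
\[
\Lambda(S)=\sigma\bigl(\ell(S)-D(S)\bigr).
\]

\begin{lemma}[cf.\ {\cite[\S2]{KS}}]\label{lem:reduce}
For $k\gg0$ the $Z_k$-critical equation takes the form
\begin{equation}\label{eq:MA}
R_h^2=\eta,\qquad R_h=B+\Theta_h,\qquad B=N\omega+\tilde U_1,
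\end{equation}
where $N=k\tilde\rho_1/\tilde\rho_0$ satisfies $\sigma N\to+\infty$, and
\begin{equation}\label{eq:eta}
\eta=(N^2+2Nc)\,\omega^2+\vartheta,\qquad \int_X\tr(R_h^2-\eta)=0 .
\end{equation}
Here $c=[\omega]\cdot(U_1+c_1(E)/\rk E)/[\omega]^2$, and $\vartheta$ is bounded in
$C^\infty$ as $k\to\infty$. Moreover, if $\rk F>0$ then
\begin{equation}\label{eq:phase}
\Im\bigl(e^{-i\varphi_k(E)}Z_k(F)\bigr)
=\tfrac12\tilde\rho_0\bigl(2N\rk F\,(\mu(F)-\mu(E))+D(F)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We have $\tilde\rho_1\to|\rho_2|\Im(\rho_1/\rho_2)>0$ and
$|\tilde\rho_0|\le|\rho_0|$, so $\sigma N\to+\infty$. Completing the square gives
\eqref{eq:MA} with $\eta=A\omega^2+\tilde U_1^2-2\tilde U_2$ for a constant $A$. The
integral in \eqref{eq:eta} vanishes by the definition of $\varphi_k(E)$, and this
forces $A=N^2+2Nc+O(1)$. For \eqref{eq:phase}, subtract from the left side
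$\rk F/\rk E$ times the same expression for $E$, which is zero.
\end{proof}

Formula \eqref{eq:phase} proves \eqref{eq:stab}. Passing to a subsheaf of finite
colength lowers $D$. So if $\sigma=1$, asymptotic $Z$-stability can be tested on
saturated subsheaves. If $\sigma=-1$, the kernel of a surjection $E\to\C_p$
destabilises $E$. Hence asymptotic $Z$-stability implies $\sigma=1$ and
$\Lambda(S)>\ell(S)$, which justifies the last sentence of Theorem \ref{thm:exist}.

Equation \eqref{eq:MA} is unchanged if we replace $(E,h,N,\tilde U_1)$ by
$(E^*,h^*,-N,-\tilde U_1)$. This reverses $\sigma$, and replaces $S$ by
$Q^*\subset E^*$. The quotient $E^*/Q^*$ is a subsheaf of $S^*$ with cokernel
$\mathcal Ext^2(Q^{**}/Q,\cO)$, so $\ell$ is preserved, as is the reducedness of the
singularities. The number $D(S)$ is replaced by $D(Q^{**})=2\ell(S)-D(S)$, so
$\Lambda$ is also preserved. Sections \ref{sec:obs} and \ref{sec:exist} use only
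\eqref{eq:MA} and \eqref{eq:eta}. \emph{We may therefore assume there that
$\sigma=1$, so that $N\to+\infty$.}

In rank two, $S=L$ is a line bundle and $Q=L'\otimes I_W$, with $L'$ a line bundle
and $W$ a subscheme of length $\ell(L)$. Then
\begin{equation}\label{eq:Lambda2}
\Lambda(L)=\sigma\,\delta\cdot\bigl(U_1+\tfrac12c_1(E)\bigr),
\qquad \delta=c_1(L')-c_1(L).
\end{equation}

\subsubsection{An example}
We deduce Corollary \ref{cor:counter} from Theorem \ref{thm:main}.

\begin{proof}[Proof of Corollary \ref{cor:counter}]
The dHYM charge has $(\rho_0,\rho_1,\rho_2)=(-i,-1,i/2)$ and $\tilde U=1$. Hence
$|Z_k(E)|\tilde\rho_0=k\deg E$. Let $W\subset\pr^1\times\pr^1$ consist of
$\ell\ge1$ distinct points. Since $H^2(\cO(3,-3))=0$, the Serre construction gives a
vector bundle
\[
0\to L=\cO(4,-2)\to E_\ell\to\cO(1,1)\otimes I_W\to0 .
\]
It is slope semistable. A line bundle of degree two has no non-zero map to
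$\cO(1,1)\otimes I_W$, so $L$ is the only saturated rank one subsheaf of slope
$\mu(E_\ell)$, and every endomorphism preserves $L$. After subtracting a scalar, an
endomorphism factors through $\cO(1,1)\otimes I_W$. It is then zero, because the
sequence does not split and $H^0(\cO(3,-3))=0$. So $E_\ell$ is simple.

Here $\sigma=1$ and $\Lambda(L)=9$, so solutions exist for $k\gg0$ precisely when
$\ell\le10$. For $\ell=10$ we have $D(L)=1$, so $\varphi_k(L)>\varphi_k(E_{10})$.
Let $Y$ be a compact K\"ahler manifold of dimension $d$. Pulling back to $X\times Y$
multiplies the dHYM charge and its representing form by $(k\omega_Y)^d/d!$. So the
pull-back of $E_{10}$ has the same properties. This proves (i).

For $E_{11}^*$ we have $\sigma=-1$ and $\Lambda=9$. Since $-11<9<\thr\cdot11$, this
proves (ii).
\end{proof}

Leung's equation also has the form \eqref{eq:MA}--\eqref{eq:eta}, with $N=k$ and
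$U_1=\frac12c_1(X)$. In the example $c_1(X)\cdot\delta=0$, so again $\Lambda(L)=9$,
and $E_{10}$ has almost Hermite--Einstein metrics for $k\gg0$. It is Gieseker
unstable, as $L$ and $E_{10}/L$ have Euler characteristics $-5$ and $-6$.

\subsection{Subsolutions}\label{sec:sub}

For $s$ Hermitian with respect to $h$, the form $e^{s/2}R_{he^s}e^{-s/2}$ is again
Hermitian with respect to $h$. Its derivative at $s=0$ is
$\cD s=\frac{i}{4\pi}(\db\partial-\partial\db)s$. So, with $R=R_h$, the
linearisation of \eqref{eq:MA} is
\[
\cP s=R\wedge\cD s+\cD s\wedge R .
\]
This operator is strongly elliptic when $R$ is Griffiths positive. By the Bianchi
identity it is formally self-adjoint, and
\begin{equation}\label{eq:parts}
\int\tr(s\,\cP s)=\frac1{2\pi}\int\cE(\partial s),\qquad
\cE(a)=\tr\bigl(R\wedge i(a\wedge a^*-a^*\wedge a)\bigr).
\end{equation}
For $\sigma=1$, the metric $h$ is a \emph{subsolution} in the sense of \cite{DMS} if
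$\cE$ is positive definite on $\End E$-valued $(1,0)$-forms.

Now let $\rk E=2$, and write $R=\chi+\Theta^\circ$, where $\chi=\chi_h=\frac12\tr R$.
In a unitary frame $\Theta^\circ=\sum_{j=1}^3\theta_j\varsigma_j$, where the
$\varsigma_j$ are the Pauli matrices and the $\theta_j$ are real $(1,1)$-forms.
Hence $(\Theta^\circ)^2$ is the scalar form $q=\sum\theta_j^2$, in any dimension. On
a surface, the equation $R^2=\eta$ is therefore equivalent to
\begin{equation}\label{eq:system}
\chi\wedge\Theta^\circ=0,\qquad \chi^2+q=\eta .
\end{equation}
Positivity statements of the following kind go back to \cite{Pi,BP}.

\begin{lemma}\label{lem:pos}
Suppose that \eqref{eq:system} holds with $\eta>0$. Wherever $\chi>0$, the form $R$
is Griffiths positive and $\cE$ is positive definite. If $X$ is compact and $[\chi]$
is a K\"ahler class, then $\chi>0$ everywhere.
\end{lemma}

\begin{proof}
Where $\chi^2>0$, each $\theta_j$ is primitive, with eigenvalues $\pm\lambda_j$
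relative to $\chi$. So $q=-\lambda^2\chi^2$, where $\lambda^2=\sum\lambda_j^2$. Thus
$\chi^2\ge\eta$ and $\lambda<1$ there. The set $\{\chi^2>0\}$ is therefore open and
closed, which gives the last claim.

Where $\chi>0$, we get $\langle Rv,v\rangle\ge(1-\lambda)\chi$ for unit vectors $v$.
Write $a=a_0+\sum a_j\varsigma_j$, and define $|a_\mu|$ by
$\chi\wedge ia_\mu\wedge\bar a_\mu=|a_\mu|^2\chi^2$. Then
\[
\cE(a)=4\sum_{\mu=0}^3|a_\mu|^2\chi^2+8\Re\sum_{j=1}^3\theta_j\wedge ia_0\wedge\bar a_j
\ \ge\ 4(1-\lambda)\sum_{\mu=0}^3|a_\mu|^2\chi^2,
\]
because $|\theta_j\wedge ia_0\wedge\bar a_j|\le\lambda_j|a_0||a_j|\chi^2$.
\end{proof}

\begin{example}\label{ex:P2}
Let $E=T\pr^2$ with the Fubini--Study metric, and let $\omega\in c_1(\cO(1))$ be the
Fubini--Study form. Then $\omega\wedge\Theta^\circ=0$, and $q=-\frac34\omega^2$ by
homogeneity and Chern--Weil theory. With $B=-\frac35\omega$ we get
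$\chi=\frac9{10}\omega$ and $R^2=\frac6{100}\omega^2$. By Lemma \ref{lem:pos} this
solution is a subsolution. However, a non-zero section of $T\pr^2(-1)$ has a single
zero. It gives a saturated subsheaf $L=\cO(1)$ with
$([B]+c_1(L))^2=\frac{16}{100}>\frac6{100}$. So $E$ is not stable for the twisted
Monge--Amp\`ere slope of \cite[\S2]{KS}. On blowing up the zero, $L$ saturates to a
subbundle whose self-intersection is smaller by one. The inequality for that
subbundle does hold.
\end{example}

\subsection{Subsheaves and invariant metrics}\label{sec:inv}

Let $S\subset E$ be saturated, and let $W$ be the singular set of $Q=E/S$. On
$X\setminus W$, a metric $h$ amounts to a smooth splitting $E=S\oplus Q$ together
with metrics on $S$ and $Q$. Let $\gamma$ be the $\operatorname{Hom}(Q,S)$-valued
$(0,1)$-form which is the off-diagonal part of $\db_E$. Then
\begin{equation}\label{eq:block}
\Theta_h=\begin{pmatrix}\Theta_S-\ipi\gamma\wedge\gamma^*&\ipi\partial\gamma\\[2pt]
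-\ipi\db\gamma^*&\Theta_Q-\ipi\gamma^*\wedge\gamma\end{pmatrix}.
\end{equation}
In rank two put $\Gamma=\ipi\gamma^*\wedge\gamma\ge0$, so that
$\Theta^\circ_{11}=\frac12(\Theta_S-\Theta_Q)+\Gamma$. If $h$ is smooth on $X$, then
$\Gamma$ is integrable, and the Chern--Weil formula for subsheaves
\cite[Chapter V]{Ko} gives
\begin{equation}\label{eq:CW}
2\int_X\chi\wedge\Theta^\circ_{11}=-[\chi]\cdot\delta+2\int_X\chi\wedge\Gamma .
\end{equation}

Our local model is the Koszul sequence on $\C^2$,
\begin{equation}\label{eq:koszul}
0\to\cO\xrightarrow{\ z\ }V=\cO^{\oplus2}\xrightarrow{\ z\wedge\ }I_0\to0,
\qquad z\wedge w=z_1w_2-z_2w_1 .
\end{equation}
Its Euclidean splitting has $\gamma=(\bar z_2d\bar z_1-\bar z_1d\bar z_2)/|z|^4$. Put
\[
y=|z|^2,\quad t=\log y,\quad \omega_0=dd^cy,\quad \ofs=dd^ct,\quad
\nu=\ipi\partial t\wedge\db t .
\]
With a dot for $d/dt$, we have $dd^c\psi(t)=\dot\psi\,\ofs+\ddot\psi\,\nu$. Also
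$\ofs^2=\nu^2=0$, and $t$ pushes $\nu\wedge\ofs$ forward to $dt$.

Give $\cO$ and $I_0$ metrics $h_1(y)$ and $h_2(y)$, and use the Euclidean splitting.
The resulting metric on $V$ is
\begin{equation}\label{eq:ansatz}
|w|_h^2=h_2\bigl(y|w|^2-(1-g)|\langle w,z\rangle|^2\bigr),\qquad g=\frac{h_1}{y^2h_2}.
\end{equation}
Take $B=\kappa\omega_0$ with $\kappa\ge0$, and define
\[
u=-\dot g/g,\qquad v=2-u,\qquad m=\kappa y-\tfrac12\tfrac{d}{dt}\log(h_1h_2),
\qquad m\alpha=\tfrac v2-g .
\]
We have $\Gamma=g\,\ofs$ and $\partial\gamma=-u\,\partial t\wedge\gamma$. So
\eqref{eq:block} gives
\begin{equation}\label{eq:curv}
\chi=m\,\ofs+\dot m\,\nu,\qquad
\Theta^\circ_{11}=-m\alpha\,\ofs+\tfrac12\dot u\,\nu,\qquad
\Theta_{12}\wedge\Theta_{21}=-gu^2\,\nu\wedge\ofs,
\end{equation}
and $\chi\wedge\Theta_{12}=0$. By \eqref{eq:system}, the equation
$R^2=\kappa^2\omega_0^2$ becomes
\begin{equation}\label{eq:ode}
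\dot g=-ug,\qquad \dot u=2\alpha\dot m,\qquad
2m\dot m(1-\alpha^2)=2\kappa^2y^2+gu^2 .
\end{equation}
For $\kappa=0$ there is the explicit solution
\begin{equation}\label{eq:degenerate}
u=1-g=\frac{y}{1+y},\qquad m=\thr\,u,\qquad \alpha=\tfrac1{\sqrt3}.
\end{equation}
It is obtained from the Euclidean metric, which has $h_1=y$ and $h_2=1/y$, by
multiplying $h_1$ by $(1+y)^{-(\sqrt3+1)/2}$ and $h_2$ by $(1+y)^{-(\sqrt3-1)/2}$.
By \eqref{eq:ansatz} it is smooth on $\C^2$. It is conformal to the Fubini--Study
metric on $T\pr^2$ over an affine chart.

\section{Obstructions in rank two}\label{sec:obs}

In this section $\rk E=2$. We prove that (ii) implies (iii) in Theorem
\ref{thm:main}, together with the last sentence of that theorem.

\subsection{Convexity}

This subsection does not use the large volume limit. Let $B$ be any closed real
$(1,1)$-form, and let $\eta$ be a volume form with $\int\tr(R_h^2-\eta)=0$. Let
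$\cH$ be the set of metrics with $\chi_h>0$. By the theory of Bott--Chern forms
\cite{D85,Pi}, there is a functional $M$ on the space of all metrics such that, along
any path $h_\tau$,
\[
\frac{d}{d\tau}M(h_\tau)=\int_X\tr\bigl(\xi\,(R_{h_\tau}^2-\eta)\bigr),
\qquad \xi=h_\tau^{-1}\partial_\tau h_\tau .
\]

\begin{theorem}\label{thm:min}
Suppose that $h_0\in\cH$ solves $R^2=\eta$. Then $M(h_1)\ge M(h_0)$ for every
$h_1\in\cH$. If $E$ is simple and $h_1\in\cH$ is also a solution, then $h_1$ is a
constant multiple of $h_0$.
\end{theorem}

\begin{proof}
Write $\det h_1=e^{-2\phi_1}\det h_0$, so that $\chi_{h_1}=\chi_0+dd^c\phi_1$ with
$\chi_0=\chi_{h_0}$. Let $A=\{1\le|\zeta|^2\le e\}\subset\C$, and put
$\tau=\log|\zeta|^2$ and $\nu_A=\ipi\partial\tau\wedge\db\tau$. In this proof a dot
denotes $\partial_\tau$. We use two Dirichlet problems on $X\times A$.

First, by \cite[Lemma 7]{Ch}, for each small $\epsilon>0$ there is a smooth
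$S^1$-invariant function $\phi$ on $X\times A$, with boundary values $0$ and
$\phi_1$, such that
\[
\Omega=\chi_0+dd^c\phi>0,\qquad \Omega^3=\epsilon\,\chi_0^2\wedge\nu_A .
\]
Second, on a compact K\"ahler manifold with non-empty boundary, every metric on a
holomorphic bundle over the boundary extends uniquely to a smooth metric with zero
mean curvature \cite[Theorem 1]{D92}. Apply this to the pull-back of $E$, with the
K\"ahler form $\Omega$ and the boundary values $h_0,h_1$. The solution is
$S^1$-invariant by uniqueness. After a conformal change which is trivial on the
boundary, we obtain a metric $H$ with
\[
\det H=e^{-2\phi}\det h_0,\qquad \Omega^2\wedge\Theta_H^\circ=0 .
\]

We regard $H$ as a path $h_\tau$ from $h_0$ to $h_1$. Then
\[
\mathbf R:=B+\Theta_H
=R-\dot\xi\,\nu_A+\ipi(\db\xi\wedge\partial\tau+\db\tau\wedge\partial\xi),
\]
and so
\[
\tr\mathbf R^3=-3\,\nu_A\wedge\bigl(\tr(\dot\xi R^2)+\tfrac1{2\pi}\cE(\partial\xi)\bigr).
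\]
On the other hand $\dot R=\ipi\db\partial\xi$, and integration by parts gives
\[
\ddot M=\int_X\tr\bigl(\dot\xi(R^2-\eta)\bigr)+\frac1{2\pi}\int_X\cE(\partial\xi).
\]
Since $\tr\dot\xi=-2\ddot\phi$, it follows that
\[
\ddot M\,\nu_A=2\Bigl(\int_X\ddot\phi\,\eta\Bigr)\nu_A-\frac13\int_X\tr\mathbf R^3 .
\]
Now $\mathbf R=\Omega+\Theta_H^\circ$, and $(\Theta_H^\circ)^2$ is a scalar form
$\mathbf q$, a sum of squares of primitive real $(1,1)$-forms. Hence
$\tr\mathbf R^3=2\Omega^3+6\,\Omega\wedge\mathbf q\le2\Omega^3$, and
\begin{equation}\label{eq:convex}
\ddot M\ge2\int_X\ddot\phi\,\eta-\tfrac23\epsilon[\chi_0]^2 .
\end{equation}
We have $\ddot\phi>0$ because $\Omega>0$, and $\dot M(0)=0$ because $h_0$ is a
solution. Thus $M(h_1)\ge M(h_0)-\frac13\epsilon[\chi_0]^2$. Letting $\epsilon\to0$
proves the first claim.

If $h_1$ is a solution, then also $\dot M(1)=0$, and \eqref{eq:convex} gives
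$\int_0^1\int_X\ddot\phi\,\eta=O(\epsilon)$. Positivity of $\Omega$ gives
$|\partial\dot\phi|^2_{\chi_0}\le K\ddot\phi\,\tr_{\chi_0}\chi_{h_\tau}$ for a fixed
constant $K$. The integral of $\tr_{\chi_0}\chi_{h_\tau}$ against $\chi_0^2$ is
topological. By Cauchy--Schwarz,
\[
\int_X|\partial\phi_1|\,\chi_0^2\le\int_0^1\!\int_X|\partial\dot\phi|\,\chi_0^2=O(\sqrt\epsilon),
\]
so $\phi_1$ is constant. Hence $h_0$ and $h_1$ have proportional determinants, and
one conformal factor makes both of them Hermite--Einstein with respect to $\chi_0$.
Such metrics on a simple bundle are proportional \cite{Ko}.
\end{proof}

\subsection{A destabilising ray}

We return to $B=N\omega+\tilde U_1$.

\begin{proposition}\label{prop:ray}
Let $L\subset E$ be saturated of rank one, with $E/L=L'\otimes I_W$ and $W$ of length
$\ell\ge1$. For $N\gg0$ there is a path $h^T\in\cH$, $T\ge0$, such that
\[
\lim_{T\to\infty}\frac{d}{dT}M(h^T)=[\chi]\cdot\delta-\thr\,\ell .
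\]
The same holds after any $C^0$-small change of $B$, with any volume form $\eta$ of
the correct total mass.
\end{proposition}

\begin{proof}
Near each point of $W$ choose holomorphic frames of $L$ and $E$. In these frames the
inclusion $\iota\colon L\to E$ is a map $f=(f_1,f_2)$. It is a branched cover of a
small ball in $\C^2$, and the degrees add up to $\ell$. Choose metrics on $L$ and on
$E$ which make these frames orthonormal near $W$, and call the second one $\hat h$.
In this proof put
\[
y=|\iota|^2,\qquad g=\frac1{1+e^Ty},\qquad u=1-g,\qquad \omega_T=dd^c\log(1+e^Ty).
\]
Define $h^T$ by keeping the splitting of $\hat h$, and multiplying the metrics which
$\hat h$ induces on $L$ and $L'$ by $g^{(\sqrt3+1)/2}$ and $g^{(\sqrt3-1)/2}$
respectively. Near $W$, this is the pull-back of \eqref{eq:degenerate} by $e^{T/2}f$.
So $h^T$ is smooth on $X$.

We have $\chi=\chi_{\hat h}+\thr\omega_T$. The form $\omega_T$ is semipositive near
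$W$, and is bounded independently of $T$ elsewhere. Since
$\chi_{\hat h}=N\omega+O(1)$, we get $h^T\in\cH$ for all $T$ once $N$ is large.

The velocity $\xi$ of the path satisfies $\xi+\thr=\thr g-\frac u2\diag(1,-1)$.
Adding a constant to $\xi$ does not change $dM/dT$, so
\begin{equation}\label{eq:slope}
\frac{dM}{dT}=-2\int_X\chi\wedge\Theta^\circ_{11}
+\int_Xg\Bigl(\sqrt3\,(\chi^2+q-\eta)+2\chi\wedge\Theta^\circ_{11}\Bigr).
\end{equation}

We claim that the second integral tends to zero. Outside any neighbourhood of $W$,
the bracket is bounded and $g\to0$ uniformly. Near $W$ we have $\chi_{\hat h}=B$,
and \eqref{eq:curv} and \eqref{eq:degenerate} give
\[
\tfrac34\omega_T^2+q=0,\qquad \omega_T\wedge\Theta^\circ_{11}=0,\qquad
-\omega_T\le2\Theta^\circ_{11}\le\omega_T .
\]
So there the bracket is bounded by a fixed multiple of
$\omega^2+\omega\wedge\omega_T$. The positive measures $\omega\wedge\omega_T$
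converge weakly to $\omega\wedge dd^c\log y$. This is the trace measure of a closed
positive $(1,1)$-current, so it has no atoms. As $g\le1$, the claim follows.

The form $\Gamma$ of $h^T$ is $g\hat\Gamma$, where $\hat\Gamma$ is that of $\hat h$,
and $\hat\Gamma=f^*\ofs$ near $W$. By dominated convergence and the degree formula,
\[
\int_X\chi\wedge g\hat\Gamma
=o(1)+\thr\int_{\text{near }W}g\,\omega_T\wedge f^*\ofs
\ \longrightarrow\ \thr\,\ell\int_0^1(1-u)\,du=\tfrac{\sqrt3}{4}\ell .
\]
Substituting \eqref{eq:CW} into \eqref{eq:slope} now gives the limit. The argument
applies unchanged to nearby $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, except for existence]
For $k\gg0$ the form $\eta$ is positive, and
$[\chi]=N[\omega]+U_1+\frac12c_1(E)$ is K\"ahler. By Lemma \ref{lem:pos}, every
solution lies in $\cH$ and is a subsolution. Theorem \ref{thm:min} gives uniqueness.

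Assume (ii), and let $L\subset E$ be saturated of rank one. By \eqref{eq:system} and
\eqref{eq:CW}, a solution satisfies $[\chi]\cdot\delta=2\int\chi\wedge\Gamma$. This
is positive, since $\Gamma\equiv0$ would split $E$. As $N$ can be arbitrarily large,
$[\omega]\cdot\delta\ge0$. So $E$ is slope semistable.

Suppose that $[\omega]\cdot\delta=0$. Then $[\chi]\cdot\delta=\Lambda(L)$ by
\eqref{eq:Lambda2}, and we are done if $\ell(L)=0$. Otherwise, Theorem \ref{thm:min}
and Proposition \ref{prop:ray} give $\Lambda(L)\ge\thr\ell(L)$.

It remains to exclude equality. By Lemma \ref{lem:pos} and \eqref{eq:parts}, the
operator $\cP$ at a solution is elliptic and self-adjoint. Its kernel consists of
parallel endomorphisms, so it is $\R\Id$. By the implicit function theorem,
solutions in $\cH$ persist under small changes of $B$, provided that $\eta$ is
rescaled to keep $\int\tr(R^2-\eta)=0$. Since $\delta\ne0$, we can make such a change
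which decreases $[\chi]\cdot\delta$. If equality held, the perturbed functional would
be unbounded below on $\cH$ by Proposition \ref{prop:ray}. This contradicts Theorem
\ref{thm:min}.
\end{proof}

\section{Existence of $Z$-critical connections}\label{sec:exist}

We now prove Theorem \ref{thm:exist}. This also completes the proof of Theorem
\ref{thm:main}. Indeed, if $E$ satisfies (iii) and is sufficiently smooth, then it is
asymptotically $Z$-stable with respect to subbundles by \eqref{eq:stab}, and
\cite[Theorem 1.1]{DMS} applies. If it is not sufficiently smooth, Theorem
\ref{thm:exist} applies.

\subsection{Non-linear instantons}

\begin{proposition}\label{prop:model}
For each $C>0$ there is a smooth metric $h^C$ on $V$ of the form \eqref{eq:ansatz},
depending continuously on $C$, with $(\omega_0+\Theta)^2=\omega_0^2$ and the
following properties.
\begin{enumerate}
\item We have $\dot m>0$, $0<\alpha<1$, $0<g<1$ and $0<u\le\frac2{\sqrt3}m$ on
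$\C^2\setminus\{0\}$, and $\chi>0$ on $\C^2$.
\item We have $h_1=Ce^{f_1}$ and $h_2=e^{f_2}$, where the $f_j$ are smooth functions
of $1/y$ vanishing at $1/y=0$. Moreover
\[
\dot f_1=\frac{\Lambda_C-1}{2y}+O(y^{-2})
\]
for a constant $\Lambda_C$.
\item The map $C\mapsto\Lambda_C$ is an increasing homeomorphism from $(0,\infty)$
to $(\thr,\infty)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: local solutions.} For the moment allow any $\kappa\ge0$. We define $m$
by
\begin{equation}\label{eq:first}
m^2=\kappa^2y^2+u(1-g)-\tfrac14u^2=\kappa^2y^2+\tfrac14u^2+mu\alpha ,
\end{equation}
where $m\alpha=1-g-u/2$ as before. If $\dot g=-ug$, then
$2m\dot m=2\kappa^2y^2+gu^2+m\alpha\dot u$. So \eqref{eq:ode} holds provided that
\begin{equation}\label{eq:ode2}
\dot g=-ug,\qquad \dot u=m\alpha\,\frac{2\kappa^2y^2+gu^2}{m^2(1-\alpha^2)},
\end{equation}
where $m^2(1-\alpha^2)=\kappa^2y^2+\frac12u^2-(1-g-u)^2$. With $1-g=y\hat g$ and
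$u=y\hat u$, this reads
\[
y\frac{d\hat g}{dy}=\hat u-\hat g-y\hat u\hat g,\qquad
y\frac{d\hat u}{dy}=-\hat u+(2\hat g-\hat u)\,
\frac{2\kappa^2+(1-y\hat g)\hat u^2}{2\kappa^2+\hat u^2-2(\hat g-\hat u)^2}.
\]
Let $(\kappa,b)\ne(0,0)$. At $y=0$ and $\hat g=\hat u=b$ the right sides vanish, and
their Jacobian in $(\hat g,\hat u)$ has eigenvalues $0$ and $-3$. Neither is a
positive integer. By the Briot--Bouquet theorem, there is a unique solution analytic
at $y=0$ with $\hat g(0)=\hat u(0)=b$, and it depends analytically on $(\kappa,b)$.

For $(\kappa,b)=(1,0)$ the solution is $u=0$, $g=1$, $m=y$. For $(0,1)$ it is
\eqref{eq:degenerate}. The substitution $\tilde y=by$ turns the solution for $(1,b)$
into that for $(1/b,1)$.

From now on $\kappa=1$ and $b>0$. We recover the metric from $h_1=y^2gh_2$ and
$\frac d{dt}\log(yh_2)=y-m+u/2$. The last expression is analytic in $y$ and vanishes
at $0$, so \eqref{eq:ansatz} is smooth at the origin. There $\chi$ is a positive
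multiple of $\omega_0$.

\emph{Step 2: global existence.} Near $y=0$ we have $u>0$ and $0<\alpha<1$. From
\eqref{eq:ode} and \eqref{eq:first},
\begin{equation}\label{eq:ids}
\tfrac d{dt}(m^2\alpha)=mug,\qquad \tfrac d{dt}(mv)=2g\dot m,\qquad
\tfrac d{dt}(mu^2)=4(m^2-y^2)\dot m .
\end{equation}
As long as $\alpha<1$, these identities and \eqref{eq:ode} keep $\dot m$, $\alpha$,
$\dot u$ and $v$ positive. So $0<u<2$ and $0<g<1$. Then $y^2<m^2<y^2+1$ by
\eqref{eq:first}, and the last identity gives $mu^2\le\frac43m^3$. Finally,
\[
m\dot\alpha=ug-2\alpha\dot m\le ug\Bigl(1-\frac{\alpha u}{m(1-\alpha^2)}\Bigr).
\]
On a bounded $t$-interval $u/m$ is bounded below, so $\alpha$ stays away from $1$.
The solution is therefore global, and (i) holds.

\emph{Step 3: behaviour at infinity.} Since $u$ increases, $g\to0$. By
\eqref{eq:ids} we have $mv=2\int_0^mg\,dm$, so $v\to0$. Hence $g=O(y^{-3/2})$, and
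$mv$ increases to a finite limit $\Lambda$. Thus $v\le\Lambda/y$. As
$\frac d{dt}\log(y^2g)=v$, the function $y^2g$ increases to a finite limit $C$.

Put $x=1/y$, $\bar v=yv$ and $\bar g=y^2g$. Then $\dot m/m=1+x^2A$, with $A$
analytic in $(x,\bar v,\bar g)$ near $x=0$. So \eqref{eq:ode2} becomes
\[
\frac{d\bar g}{dx}=-\bar v\bar g,\qquad
\frac{d\bar v}{dx}=-2\bar g+xA(\bar v-2x\bar g).
\]
This system is regular at $x=0$. So $\bar v$ and $\bar g$ extend analytically to
$x=0$ and depend smoothly on $b$, as do their values $\Lambda$ and $C$. By
\eqref{eq:first}, $m=y+\frac1{2y}+O(y^{-2})$. Now (ii) follows from
$\dot f_1=y-m+v/2$ and $\dot f_2=y-m-v/2$.

\emph{Step 4: the range.} As $b\to0$, we have $g\to1$, $v\to2$ and $m\to y$ locally
uniformly in $y$. Since $\Lambda\ge mv$ and $C\ge y^2g$, both tend to infinity.

Next fix $Y\ge8$, put $y_0=Y/b$, and let $b\to\infty$. By Step 1 and
\eqref{eq:degenerate},
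\[
g_0:=g(y_0)\to(1+Y)^{-1},\qquad (mv)(y_0)\to\thr\bigl(1-(1+Y)^{-2}\bigr).
\]
For large $b$ we thus have $y_0\le1$, $g_0\le\frac18$ and $(mv)(y_0)\le1$. For
$y\ge4$, \eqref{eq:ids} gives $v\le1/m+2g_0\le\frac12$, so that
$g\le g_0(y/4)^{-3/2}$. As $y<m<y+1$, there is an absolute constant $K$ with
\[
0\le\Lambda-(mv)(y_0)=2\int_{y\ge y_0}g\,dm\le Kg_0 .
\]
Also $C\le g(1)e^{\Lambda}\le g_0e^\Lambda$. Since $Y$ is arbitrary, $\Lambda\to\thr$
and $C\to0$.

\emph{Step 5: monotonicity.} Use $m$ as the variable, with a prime for $d/dm$, and
put $w=-\log g$. Then
\[
(mu)'=2-2e^{-w},\qquad (mu^2)'=4m^2-4e^{2t},\qquad w'=ut' .
\]
Take two values $b\ne\tilde b$, and let $\Delta$ denote the difference of the two
solutions at equal $m$. The function $J=2\Delta(mu)\Delta w-\Delta(mu^2)\Delta t$
tends to zero as $m\to0$, and
\[
J'=-4\Delta(e^{-w})\Delta w+4\Delta(e^{2t})\Delta t+m(t'+\tilde t')(\Delta u)^2\ge0 .
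\]
This does not vanish identically, as $b\ne\tilde b$. As $m\to\infty$, we have
$\Delta t\to0$, $\Delta w\to-\Delta\log C$ and $\Delta(mu)\to-\Delta\Lambda$, while
$\Delta(mu^2)$ is bounded. Hence $\Delta\Lambda\cdot\Delta\log C>0$. With Step 4,
this shows that $b\mapsto C$ is a homeomorphism of $(0,\infty)$, and proves (iii).
\end{proof}

By (ii) and \eqref{eq:block}, the curvature of $h^C$ is $O(|z|^{-4})$. So
$R=\omega_0+\Theta$ is uniformly Griffiths positive, by Lemma \ref{lem:pos}. The
same is true after adding a flat summand. Then $\cE$ need not be positive, but the
linearisation still has no decaying kernel.

\begin{lemma}\label{lem:liouville}
Give $V\oplus\cO^{\oplus j}$ the sum of $h^C$ and a flat metric, and take
$B=\omega_0$. If $s$ is a Hermitian endomorphism with $\cP s=0$ and
$|s|+|z||\nabla s|=O(|z|^{-3/2})$, then $s=0$.
\end{lemma}

\begin{proof}
The operator $\cP$ preserves the block decomposition, and the decay justifies
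integration by parts. The $\End V$ block is parallel by \eqref{eq:parts} and Lemma
\ref{lem:pos}, so it vanishes. The $\End\cO^{\oplus j}$ block is harmonic, so it
vanishes too.

It remains to treat a section $s$ of $V$ with $P\wedge\cD s=0$, where
$P=R+\omega_0$. We have $\cD s=\frac12\Theta s-\ipi\partial\db s$ and
$P\wedge\Theta=R^2-\omega_0^2=0$. So $P\wedge\partial\db s=0$. With $a=\db s$, this
gives
\[
\int_{\C^2}\sum_{j,l}P_{jl}\wedge i\,\bar a_j\wedge a_l=0,
\]
where we use a unitary frame adapted to \eqref{eq:koszul}. Choose $(1,0)$-forms with
$\nu=i\vartheta_1\wedge\bar\vartheta_1$ and $\ofs=i\vartheta_2\wedge\bar\vartheta_2$.
Then $P_{12}=i\beta\,\vartheta_1\wedge\bar\vartheta_2$ with $|\beta|^2=gu^2$. Write
$a_j=a_{j1}\bar\vartheta_1+a_{j2}\bar\vartheta_2$. By \eqref{eq:curv}, the integrand
is $\nu\wedge\ofs$ times
\begin{multline*}
(m(1-\alpha)+y)|a_{11}|^2+(\dot m(1-\alpha)+y)|a_{22}|^2\\
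+(\dot m(1+\alpha)+y)|a_{12}|^2+(m(1+\alpha)+y)|a_{21}|^2
-2\Re(\beta\,\bar a_{12}a_{21}).
\end{multline*}
This is positive definite provided that
\begin{equation}\label{eq:det}
(m(1+\alpha)+y)(\dot m(1+\alpha)+y)>gu^2=2m\dot m(1-\alpha^2)-2y^2 .
\end{equation}
If $\alpha\ge\frac13$, then $(1+\alpha)^2\ge2(1-\alpha^2)$, and \eqref{eq:det} holds.
If $\alpha<\frac13$, then \eqref{eq:first} and $u\le\frac2{\sqrt3}m$ give
$y^2\ge(\frac23-\frac2{3\sqrt3})m^2>\frac14m^2$. Also $m\dot m\ge y^2+\frac12gu^2$
and $gu^2\le\frac43m^2$. So the left side of \eqref{eq:det} exceeds
\[
m\dot m+my+y^2\ge\tfrac12gu^2+2y^2+my>\tfrac12gu^2+m^2>gu^2 .
\]

Hence $s$ is holomorphic. The entire function $z\wedge s$ tends to zero at infinity,
since $h_2|z\wedge s|^2\le|s|^2$, so it vanishes. Thus $s=\phi z$ with $\phi$ entire.
Finally $h_1|\phi|^2=|s|^2\to0$, so $\phi=0$.
\end{proof}

\subsection{Approximate solutions}

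Let $E$ be as in Theorem \ref{thm:exist}, with $\sigma=1$. The bundles $S$ and
$Q^{**}$ are slope stable, and $Q^{**}/Q$ is the structure sheaf of
$W=\{p_1,\dots,p_\ell\}$. They are not isomorphic. Otherwise we would have
$D(S)=D(Q^{**})=2\ell-D(S)$, that is, $\Lambda(S)=0$. By \cite{D85,UY} and a
conformal change, they have metrics $H_S$ and $H_Q$ with
\begin{equation}\label{eq:HE}
\omega\wedge(\tilde U_1+\Theta)=c\,\omega^2 .
\end{equation}

At $p_i$ choose holomorphic coordinates with $\omega=\omega_0+O(|z|)$. Choose a
holomorphic frame of $Q^{**}$, orthonormal at $p_i$, in which
$Q=I_0\oplus\cO^{\oplus(\rk Q-1)}$. The Koszul class identifies the stalk of
$\mathcal Ext^1(Q,S)$ with the fibre of $S$ at $p_i$. The class of $E$ is a vector
$e_i$ in this fibre. It is non-zero, because $E$ is locally free and $Q$ is not. Put
$a_i=|e_i|^2_{H_S}$. Choose a holomorphic frame of $S$ whose value at $p_i$ consists
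of $e_i$ and an orthonormal basis of $e_i^\perp$. In these frames, the sequence
$0\to S\to E\to Q\to0$ is locally the direct sum of \eqref{eq:koszul} and a split
sequence of trivial bundles. Fix a smooth splitting of $E$ over $X\setminus W$ which
near each $p_i$ is the sum of the Euclidean splitting and the trivial one.

Put $\ve=N^{-1/2}$ and $r_\ve=\ve^{3/4}$, and let $\tau>0$ be a parameter. We define
a metric $h=h_{\ve,\tau}$ by this splitting and the following metrics $(h_S,h_Q)$.
Outside the balls $|z|<2r_\ve$ we take $(\tau\ve^4H_S,H_Q)$. On the ball
$|z|\le r_\ve$ around $p_i$ we take
\[
h_S=\tau\ve^4\diag(a_ie^{f_1},1,\dots,1),\qquad h_Q=\diag(e^{f_2},1,\dots,1),
\]
where $f_1,f_2$ belong to $C=\tau a_i$ and are evaluated at $y=|z|^2/\ve^2$. In
between we interpolate linearly, using a fixed cut-off function of $|z|/r_\ve$. By
\eqref{eq:ansatz}, on $|z|\le r_\ve$ the metric $h$ is the sum of a flat metric and
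$\ve^2$ times the pull-back of $h^{\tau a_i}$ by $z\mapsto z/\ve$. In particular $h$
is smooth on $X$.

Let $r$ be a smooth function equal to $(\ve^2+|z|^2)^{1/2}$ near $W$ and comparable
to $1$ elsewhere. For a tensor $A$, we write $A=O(\ve^ar^b)$ if
$|\nabla^jA|\le K_j\ve^ar^{b-j}$ for all $j$, with respect to $\omega$ and $h$. All
constants are uniform for small $\ve$ and for $\tau$ in a compact subset of
$(0,\infty)$. Let $X_\ve$ be the complement of the balls $|z|<r_\ve$.

By construction $\gamma=O(\ve^2r^{-3})$ outside the balls $|z|<\ve$, and
$\Theta_h=O(\ve^2r^{-4})$ on $X\setminus X_\ve$. On the interpolation region, the two
pairs of metrics differ by a relative error $O(\ve^2r^{-2}+r)=O(\ve^2r^{-2})$. So
\eqref{eq:block} gives
\[
\Theta_h=\Theta_{H_S}\oplus\Theta_{H_Q}+O(\ve^2r^{-4})\quad\text{on }X_\ve .
\]

Define $\cF(h)=\ve^2(R_h^2-\eta)/\omega^2$. By \eqref{eq:eta},
\begin{equation}\label{eq:F}
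\cF(h)\,\omega^2=2\omega\wedge(\tilde U_1+\Theta_h)-2c\,\omega^2
+\ve^2\bigl((\tilde U_1+\Theta_h)^2-\vartheta\bigr).
\end{equation}
On $X_\ve$ we use \eqref{eq:HE}. On the balls we use
$2\omega_0\wedge\Theta_h+\ve^2\Theta_h^2=0$ and $\omega-\omega_0=O(r)$. The result is
\begin{equation}\label{eq:error}
\cF(h)=O(\ve^2r^{-4})\ \text{ on }X_\ve,\qquad
\cF(h)=O(1)+O(\ve^2r^{-3})\ \text{ on }X\setminus X_\ve .
\end{equation}

The next lemma is where the size of the instantons meets the topology of $E$. Let
$\pi_S$ and $\pi_Q$ be the projections of the splitting. Fix a cut-off function
$\beta$ of $|z|/\ve$ which vanishes on the balls $|z|\le\ve$ and equals $1$ outside
the balls $|z|<2\ve$. Put $\Pi=\beta\pi_S$.

\begin{lemma}\label{lem:flux}
As $\ve\to0$,
\[
\ve^{-2}\int_X\tr\bigl(\Pi\,\cF(h)\bigr)\,\omega^2
\longrightarrow\sum_{i=1}^\ell\Lambda_{\tau a_i}-\Lambda(S).
\]
\end{lemma}

\begin{proof}
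By \eqref{eq:error}, the balls $|z|<r_\ve$ contribute
$O(\ve^{-2}r_\ve^4+r_\ve)=o(1)$. Let $R_S=B+\Theta_{h_S}$. On $X_\ve$,
\eqref{eq:block} gives
\[
\tr(\pi_SR_h^2)=\tr R_S^2+O(\ve^2r^{-6}).
\]
The error integrates to $O(\ve^2r_\ve^{-2})=o(1)$. So we need the limit of
$\int_{X_\ve}\tr(R_S^2-\eta)$.

Extend $h_S$ from $X_\ve$ to a smooth metric on $S$ over $X$, by replacing $f_1$ with
$\beta f_1$. Then $\int_X\tr(R_S^2-\eta)=D(S)$ by Chern--Weil theory. On the ball
around $p_i$,
\[
\tr(R_S^2-\eta)=\bigl(\ve^{-2}\omega_0-dd^c(\beta f_1)\bigr)^2-\ve^{-4}\omega_0^2
+O(\ve^{-2})+O(r^{-3}).
\]
The errors again integrate to $o(1)$. The main term integrates to
$(y-\dot f_1)^2-y^2$, evaluated at $y=r_\ve^2/\ve^2$. By Proposition
\ref{prop:model}(ii), this tends to $1-\Lambda_{\tau a_i}$. The limit is therefore
$D(S)-\ell+\sum\Lambda_{\tau a_i}$, as claimed.
\end{proof}

\subsection{The linearised operator}

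For $s$ Hermitian with respect to $h$, write
\[
\cF[s]:=e^{s/2}\cF(he^s)e^{-s/2}=\cF(h)+\cL s+\cN(s),\qquad \cL=\ve^2\cP/\omega^2 .
\]
The form $\ve^2R_h$ is $O(1)$. It differs by $o(1)$ from $\omega$ on $X_\ve$, and
from the rescaled model on the balls. So it is uniformly Griffiths positive, and
$\cL$ is uniformly strongly elliptic.

Let $B_x$ be the ball about $x$ whose radius is a small fixed multiple of $r(x)$,
rescaled to unit size. Since $\Theta_h=O(r^{-2})$, the bundles $(E,h)|_{B_x}$ have
uniformly bounded geometry. Define
\[
\|s\|_2=\sup_x\Bigl(\frac{r(x)}\ve\Bigr)^{3/2}\|s\|_{C^{2,1/2}(B_x)},\qquad
\|f\|_0=\sup_xr(x)^2\Bigl(\frac{r(x)}\ve\Bigr)^{3/2}\|f\|_{C^{0,1/2}(B_x)} .
\]
Then \eqref{eq:error} gives
\begin{equation}\label{eq:small}
\|\cF(h)\|_0\le K\ve^{1/8}.
\end{equation}
By \eqref{eq:F} and the inequality $\ve\le Kr$, the expression $r^2\cF[s]$ on $B_x$
is a smooth function of the rescaled $2$-jet of $s$, with uniform bounds. So, for
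$\|s\|_2,\|s'\|_2\le1$,
\begin{equation}\label{eq:quad}
\begin{gathered}
\|\cN(s)-\cN(s')\|_0\le K(\|s\|_2+\|s'\|_2)\|s-s'\|_2,\\
|\cN(s)|\le K\|s\|_2^2\,\ve^3r^{-5}.
\end{gathered}
\end{equation}

To deal with the automorphisms of $S\oplus Q^{**}$, fix a smooth function $\psi\ge0$
supported away from $W$, with $\int\psi\,\omega^2=1$. Put
\[
\cK s=\psi\Bigl(\pi_S\int_X\psi\tr(\pi_Ss)\,\omega^2+\pi_Q\int_X\psi\tr(\pi_Qs)\,\omega^2\Bigr).
\]

\begin{proposition}\label{prop:inverse}
For small $\ve$, the operator $\cL+\cK\colon C^{2,1/2}\to C^{0,1/2}$ on Hermitian
endomorphisms is invertible, and $\|s\|_2\le K\|(\cL+\cK)s\|_0$.
\end{proposition}

\begin{proof}
The operator has index zero, so it is enough to prove the estimate. The Schauder
estimates on the balls $B_x$ give
\[
\|s\|_2\le K\bigl(\|(\cL+\cK)s\|_0+\sup\,(r/\ve)^{3/2}|s|\bigr).
\]
If the estimate fails, there are therefore $\ve_j\to0$, $\tau_j\to\tau$ and $s_j$
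with $\|s_j\|_2$ bounded, $\|(\cL+\cK)s_j\|_0\to0$ and
$\sup(r/\ve_j)^{3/2}|s_j|=1$. Let this supremum be attained at $x_j$, and put
$r_j=r(x_j)$. After passing to a subsequence, there are three cases. In each,
$(r_j/\ve_j)^{3/2}s_j$ converges locally in $C^2$ to a non-zero limit $s$, after the
rescaling indicated.

\emph{Case 1: $r_j$ is bounded below.} Identify $(E,h)$ isometrically with
$(S,H_S)\oplus(Q^{**},H_Q)$ on compact subsets of $X\setminus W$. The connections
converge to the direct sum connection. So $s$ solves $(c'\nabla^*\nabla+\cK)s=0$ for
a constant $c'>0$, and $|s|=O(|z|^{-3/2})$ near $W$. As $\frac32<2$, the
singularities are removable. Pairing with $s$ gives $\nabla s=0$ and $\cK s=0$.
Since $S$ and $Q^{**}$ are stable and not isomorphic, $s$ is a combination of $\pi_S$
and $\pi_Q$. Hence $s=0$.

\emph{Case 2: $r_j\to0$ and $r_j/\ve_j\to\infty$.} Rescale distances by $1/r_j$. The
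connections converge to the trivial one on $\C^2\setminus\{0\}$, and $s$ is harmonic
with $|s|\le|z|^{-3/2}$. The singularity is removable, so $s=0$.

\emph{Case 3: $r_j/\ve_j$ is bounded.} Rescale distances by $1/\ve_j$. Then $s$
satisfies the hypotheses of Lemma \ref{lem:liouville}, so $s=0$.

Each case is a contradiction.
\end{proof}

\subsection{Constructing solutions}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
By Proposition \ref{prop:model}(iii), the sum $\sum_i\Lambda_{\tau a_i}$ increases
from $\thr\ell$ to $\infty$ as $\tau$ runs over $(0,\infty)$. Since
$\Lambda(S)>\thr\ell$, there are $\tau_-<\tau_+$ with
\begin{equation}\label{eq:signs}
\sum_i\Lambda_{\tau_-a_i}<\Lambda(S)<\sum_i\Lambda_{\tau_+a_i}.
\end{equation}

Let $\ve$ be small and $\tau\in[\tau_-,\tau_+]$. By \eqref{eq:small},
\eqref{eq:quad} and Proposition \ref{prop:inverse}, the map
$s\mapsto-(\cL+\cK)^{-1}(\cF(h)+\cN(s))$ is a contraction of a ball of radius
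$K\ve^{1/8}$ in the norm $\|\cdot\|_2$. Its fixed point $s$ depends continuously on
$\tau$, and
\[
\cF[s]=-\cK s=\psi\,(\lambda_S\pi_S+\lambda_Q\pi_Q)
\]
for real numbers $\lambda_S,\lambda_Q$. By \eqref{eq:eta} we have
$\lambda_S\rk S+\lambda_Q\rk Q=0$. So it suffices to find $\tau$ with $\lambda_S=0$.

Pair the equation with $\Pi$. As $\cL$ is self-adjoint,
\[
\lambda_S\rk S=\int_X\tr(\Pi\cF(h))\,\omega^2+\int_X\tr(s\,\cL\Pi)\,\omega^2
+\int_X\tr(\Pi\cN(s))\,\omega^2 .
\]
We have $\nabla\Pi=O(\ve^2r^{-3})$, so $\cL\Pi=O(\ve^2r^{-4})$. With
\eqref{eq:quad}, the last two integrals are bounded by
\[
K\int_X\bigl(\|s\|_2\,\ve^{7/2}r^{-11/2}+\|s\|_2^2\,\ve^3r^{-5}\bigr)\omega^2
\le K'\ve^2\|s\|_2=o(\ve^2).
\]
Lemma \ref{lem:flux} therefore gives
\[
\ve^{-2}\lambda_S\rk S\longrightarrow\sum_i\Lambda_{\tau a_i}-\Lambda(S).
\]
By \eqref{eq:signs}, for every small $\ve$ the number $\lambda_S$ has opposite signs
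at $\tau_-$ and $\tau_+$. So it vanishes at some $\tau$ in between. For this $\tau$,
the metric $he^s$ is a $C^{2,1/2}$ solution of \eqref{eq:MA}. Since $\|s\|_2$ is
small, its form $R$ is Griffiths positive, so the equation is elliptic there and the
metric is smooth. By Lemma \ref{lem:reduce} it is $Z_k$-critical.
\end{proof}

\end{document}
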